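\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the LDP with continuous drift]{A short proof of Large
Deviations for stochastic equations in Hilbert spaces with continuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pappalettera's Freidlin--Wentzell theorem for
semilinear equations in a Hilbert space with additive cylindrical noise and a
continuous drift of linear growth. The drift is never approximated. The upper
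bound holds because the map sending a solution to its noise is proper, and the
lower bound comes from one stopped change of measure. The argument also removes
the restriction to small times.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable real Hilbert space and $W$ a
cylindrical Wiener process on $H$. We are concerned with the behaviour, as
$\eps\to0$, of
\begin{equation}\label{eq:SDE}
dX^\eps_t=\big(AX^\eps_t+B(X^\eps_t)\big)\,dt+\eps\,dW_t,
\qquad X^\eps_0=x_0,\qquad t\in[0,T].
\end{equation}
The drift $B:H\to H$ is continuous and has at most linear growth:
$\|B(x)\|_H\le a+b\|x\|_H$. On the linear part we make the assumption
\begin{itemize}
\item \textbf{(H)}: $A$ is self-adjoint, $Ae_k=-\lambda_ke_k$ for an orthonormal
basis $(e_k)_{k\ge0}$ and numbers $0<\lambda_0\le\lambda_1\le\dots$, and
$\sum_k\lambda_k^{\delta-1}<\infty$ for some $\delta\in(0,1)$.
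\end{itemize}
Solutions are mild and probabilistically weak. That is, for each $\eps$ we are
given a stochastic basis, a cylindrical Wiener process $W$ relative to it, and a
continuous adapted $H$-valued process $X^\eps$ with
\begin{equation}\label{eq:mild}
X^\eps_t=e^{tA}x_0+\int_0^te^{(t-s)A}B(X^\eps_s)\,ds
+\eps\int_0^te^{(t-s)A}\,dW_s .
\end{equation}
The basis and $W$ may depend on $\eps$, but we always write $\PP$ for the
probability. See \cite[Theorem 13]{DFPR} for existence and uniqueness in law;
uniqueness is not used below.

Let $\D$ be the set of paths $\varphi\in C([0,T],H)$ with $\varphi_0=x_0$ that
belong to $W^{1,2}([\theta,T],H)\cap L^2([\theta,T],D(A))$ for all
$\theta\in(0,T)$, and put
\begin{equation}\label{eq:action}
S_B(\varphi)\coloneqq\frac12\int_0^T
\|\dot\varphi_t-A\varphi_t-B(\varphi_t)\|_H^2\,dt
\quad\text{if }\varphi\in\D,
\end{equation}
and $S_B(\varphi)\coloneqq+\infty$ if $\varphi\notin\D$. We prove the following.

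\begin{thm}\label{thm:LDP}
Suppose that (H) holds and that $B\in C(H,H)$ has at most linear growth. Let
$\alpha\in[0,\delta/2)$ and $x_0\in D((-A)^\alpha)$. Then, for every
$T\in(0,\infty)$, the laws of $X^\eps$ satisfy a Large Deviation Principle on
$C([0,T],D((-A)^\alpha))$ with rate $\eps^2$ and action functional $S_B$.
\end{thm}

This contains the main theorem of Pappalettera \cite[Theorem 1.1]{Pa}, in which
$\alpha>0$, $x_0\in D((-A)^{\delta/2})$, and $T$ must be small unless $B$ is
bounded.

For Lipschitz $B$ the solution is a continuous function of the stochastic
convolution, and the contraction principle applies \cite[Chapter 12]{DPZ}. For
continuous $B$ the unperturbed equation may have many solutions, and this
argument fails. In finite dimension, bounded uniformly continuous drifts are
covered by \cite[Chapter 5, Theorem 3.1]{FW}, and continuous drifts of linear
growth are treated by approximation in \cite[Section 2]{BGL}, following
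Pappalettera's master's thesis. The weak convergence proof of \cite{CF} allows
continuous coefficients, but assumes that the controlled limit equation has a
unique solution.

In the present setting the only proof we know is that of \cite{Pa}. It builds
bounded Lipschitz approximations of $B$ by Gaussian smoothing and Kirszbraun's
theorem, and proves a Large Deviation Principle for each approximate equation.
It then passes to the limit by comparing Girsanov densities and using
exponential tightness. The comparison of densities is what forces $T$ to be
small.

None of these steps is needed here. Although the noise does not determine the
solution continuously, the solution determines the noise: \eqref{eq:mild} reads
$F(X^\eps)=\eps W_A$, where $W_A$ is the stochastic convolution and $F$ is an
explicit continuous map. The drift term in $F$ takes values in the
Cameron--Martin space of $W_A$, whose balls are compact. Together with
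Gronwall's lemma, this makes $F$ proper. The upper bound and the compactness of
sublevels then pull back from $\eps W_A$. This is a one-sided relative of the
inverse contraction principle \cite[Theorem 4.2.4]{DZ}, in which injectivity is
not required.

For the lower bound we change the measure so as to cancel the drift while
$X^\eps$ stays near a given path. This device is classical in finite dimension.
We follow Chigansky and Liptser \cite[Section 6.1]{CL}, who use it for locally
Lipschitz coefficients; continuity of the drift turns out to be enough.

Section~\ref{sec:LD} states the classical Large Deviation Principle for Gaussian
measures. Section~\ref{sec:notation} recalls Girsanov's theorem and checks
standard facts about the linear equation. These two classical theorems are the
only substantial results we quote, and neither involves $B$.
Theorem~\ref{thm:LDP} is proved in Section~\ref{sec:main}, and
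Section~\ref{sec:applications} returns to the examples of \cite{Pa}.

\section{Large Deviations}\label{sec:LD}

An \emph{action functional} on a Polish space $\X$ is a map $S:\X\to[0,\infty]$
such that $\{S\le s\}$ is compact for every $s<\infty$. The laws of $\X$-valued
random variables $\xi^\eps$ satisfy a Large Deviation Principle (LDP) with rate
$\eps^2$ and action functional $S$ if, for all open $O\subseteq\X$ and closed
$K\subseteq\X$,
\begin{equation*}
\liminf_{\eps\to0}\eps^2\log\PP(\xi^\eps\in O)\ge-\inf_OS,
\qquad
\limsup_{\eps\to0}\eps^2\log\PP(\xi^\eps\in K)\le-\inf_KS .
\end{equation*}
These are the \emph{lower bound} and the \emph{upper bound}. We use Schilder's
theorem in its general form.

\begin{thm}[{\cite[Section 3.4, in particular Theorem 3.4.12]{DS}}]
\label{thm:gauss}
Let $\X$ be a separable real Banach space, $U$ a separable real Hilbert space,
and $L:U\to\X$ a bounded linear injection. Let $Z$ be an $\X$-valued random
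variable such that, for every $\ell\in\X^*$, $\ell(Z)$ is a centred Gaussian
with variance $\|L^*\ell\|_U^2$. Then $L$ is compact, and the laws of $\eps Z$
satisfy an LDP with rate $\eps^2$ and action functional
\begin{equation}\label{eq:S}
S(w)\coloneqq
\begin{cases}
\frac12\|h\|_U^2&\text{if } w=Lh,\ h\in U,\\
+\infty&\text{if } w\notin L(U).
\end{cases}
\end{equation}
\end{thm}

\section{Notation and preliminaries}\label{sec:notation}

From now on the hypotheses of Theorem~\ref{thm:LDP} are in force. We set
\begin{equation*}
V\coloneqq D((-A)^\alpha),\qquad
\X\coloneqq C([0,T],V),\qquad
U\coloneqq L^2([0,T],H),
\end{equation*}
and write $x^k\coloneqq\langle x,e_k\rangle$, where $\langle\cdot,\cdot\rangle$
is the scalar product of $H$. Thus
$\|x\|_V^2=\sum_k\lambda_k^{2\alpha}|x^k|^2$ and
$\|x\|_H\le\lambda_0^{-\alpha}\|x\|_V$. The path $z_t\coloneqq e^{tA}x_0$ lies
in $\X$.

\subsection{Cylindrical Wiener process}
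We need Girsanov's theorem only for shifts of bounded energy, where Novikov's
condition is automatic.

\begin{thm}[{\cite[Theorem 10.14 and Proposition 10.17]{DPZ}}]\label{thm:girs}
Let $u$ be a progressively measurable $H$-valued process with $\|u\|_U$ almost
surely bounded by a constant. Then there is a probability $\tilde\PP$,
equivalent to $\PP$, under which $\tilde W_t\coloneqq W_t-\int_0^tu_s\,ds$ is a
cylindrical Wiener process for the same filtration, and
\begin{equation*}
\frac{d\PP}{d\tilde\PP}
=\exp\Big(-\int_0^T\langle u_t,d\tilde W_t\rangle-\frac12\|u\|_U^2\Big).
\end{equation*}
\end{thm}

\subsection{Stochastic convolution}
For $f\in U$ define
\begin{equation*}
(Lf)_t\coloneqq\int_0^te^{(t-s)A}f_s\,ds,
\qquad
W_A(t)\coloneqq\int_0^te^{(t-s)A}\,dW_s .
\end{equation*}
The coordinates of $y=Lf$ solve
\begin{equation}\label{eq:ode}
\dot y^k+\lambda_ky^k=f^k,\qquad y^k_0=0,
\end{equation}
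so $L$ is injective. By the Cauchy--Schwarz inequality,
$|y^k_t|^2\le(2\lambda_k)^{-1}\int_0^t|f^k_s|^2ds$. As $2\alpha<1$, the series
$\sum_ky^ke_k$ therefore converges in $\X$, and
\begin{equation}\label{eq:L}
\|(Lf)_t\|_V^2\le\tfrac12\lambda_0^{2\alpha-1}\int_0^t\|f_s\|_H^2\,ds .
\end{equation}
In particular $L:U\to\X$ is bounded. The next fact is well known, and we include
its proof for completeness.

\begin{prop}\label{prop:WA}
The process $W_A$ has a version with paths in $\X$, and Theorem~\ref{thm:gauss}
applies to $L$ and $Z=W_A$.
\end{prop}

\begin{proof}
By It\^o's isometry and the inequality $1-e^{-r}\le r^{\delta-2\alpha}$,
$r\geq0$,
\begin{equation*}
\EE\|W_A(t)-W_A(s)\|_V^2
\le\sum_k\lambda_k^{2\alpha-1}\big(1-e^{-\lambda_k|t-s|}\big)
\le|t-s|^{\delta-2\alpha}\sum_k\lambda_k^{\delta-1}.
\end{equation*}
The increments are Gaussian, so their moments of order $2p$ are
$O(|t-s|^{p(\delta-2\alpha)})$ for every $p\geq1$. Kolmogorov's criterion gives
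the first claim.

For the second it suffices to show that, for all $\ell\in\X^*$,
\begin{equation}\label{eq:cov}
\ell(W_A)=\int_0^T\langle(L^*\ell)_t,dW_t\rangle\quad\text{almost surely.}
\end{equation}
If $\ell$ is a finite sum of functionals $w\mapsto\langle x,w_t\rangle$, this
holds by the definitions of $L$ and $W_A$. In general, let $P_nw$ be obtained by
projecting $w$ onto the span of $e_0,\dots,e_n$ and interpolating linearly
between the times $iT/n$. Then $P_nw\to w$ for each $w\in\X$, and \eqref{eq:cov}
holds for $\ell_n\coloneqq\ell\circ P_n$. The variables $\ell_n(W_A)$ are
jointly Gaussian and converge to $\ell(W_A)$ almost surely, hence in $L^2$. By
It\^o's isometry $L^*\ell_n$ converges in $U$. The limit is $L^*\ell$, because
$\ell_n(Lf)\to\ell(Lf)$ for all $f\in U$. So \eqref{eq:cov} passes to the limit.
\end{proof}

\section{Main result}\label{sec:main}

For $\varphi\in\X$, write $B(\varphi)$ for the path $t\mapsto B(\varphi_t)$. By
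linear growth and dominated convergence, $B:\X\to U$ is continuous and bounded
on bounded sets. Hence
\begin{equation*}
F:\X\to\X,\qquad F(\varphi)\coloneqq\varphi-z-LB(\varphi),
\end{equation*}
is continuous. Each term on the right of \eqref{eq:mild} has paths in $\X$. So
does $X^\eps$, then, and \eqref{eq:mild} becomes
\begin{equation}\label{eq:F}
F(X^\eps)=\eps W_A\quad\text{almost surely.}
\end{equation}

\subsection{The expression of \texorpdfstring{$S_B$}{SB}}

\begin{prop}\label{prop:SB}
With $S$ as in \eqref{eq:S}, we have $S_B=S\circ F$ on $\X$.
\end{prop}

\begin{proof}
We claim that, for $\varphi\in\X$ and $f\in U$,
\begin{equation*}
\varphi=z+Lf
\quad\Longleftrightarrow\quad
\varphi\in\D\ \text{ and }\ \dot\varphi-A\varphi=f\ \text{ a.e.}
\end{equation*}
Let $y=Lf$. Squaring \eqref{eq:ode} and integrating gives
\begin{equation*}
\int_0^T\big(|\dot y^k_t|^2+\lambda_k^2|y^k_t|^2\big)\,dt+\lambda_k|y^k_T|^2
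=\int_0^T|f^k_t|^2\,dt .
\end{equation*}
Summing over $k$, we get $y\in W^{1,2}([0,T],H)\cap L^2([0,T],D(A))$ and
$\dot y-Ay=f$. For $t>0$ the path $z$ is smooth with values in $D(A)$, and
$\dot z=Az$. This proves the forward implication. Conversely, if the right-hand
side holds, then $d\coloneqq\varphi-z-y$ is continuous, $d_0=0$, and
$\dot d^k=-\lambda_kd^k$ on $(0,T]$ for every $k$. Hence $d=0$.

Taking $f=B(\varphi)+h$ with $h\in U$, we find that $F(\varphi)=Lh$ if and only
if $\varphi\in\D$ and $\dot\varphi-A\varphi-B(\varphi)=h$. Now compare
\eqref{eq:action} with \eqref{eq:S}.
\end{proof}

\subsection{A preliminary lemma}

\begin{lem}[$F$ is proper]\label{lem:proper}
If $F(\varphi^{(n)})$ converges in $\X$, then $(\varphi^{(n)})$ has a convergent
subsequence. Consequently, under $F$, images of closed sets are closed and
preimages of compact sets are compact.
\end{lem}

\begin{proof}
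Write
\begin{equation*}
\varphi^{(n)}=z+F(\varphi^{(n)})+LB(\varphi^{(n)}).
\end{equation*}
By \eqref{eq:L} and linear growth,
$\|\varphi^{(n)}_t\|_V^2\le C+C\int_0^t\|\varphi^{(n)}_s\|_V^2\,ds$ with $C$
independent of $n$ and $t\in[0,T]$. By Gronwall's lemma $(\varphi^{(n)})$ is
bounded in $\X$, so $(B(\varphi^{(n)}))$ is bounded in $U$. The operator $L$ is
compact by Proposition~\ref{prop:WA}. Hence $LB(\varphi^{(n)})$ converges along
a subsequence, and so does $\varphi^{(n)}$. The two consequences follow because
$F$ is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LDP}}

\begin{proof}[Proof of the lower bound]
Let $O\subseteq\X$ be open and let $\varphi\in O$ have $S_B(\varphi)<\infty$. By
Proposition~\ref{prop:SB}, $F(\varphi)=Lh$ for some $h\in U$ with
$S_B(\varphi)=\frac12\|h\|_U^2$. Fix $m>\|h\|_U$. Since $B:\X\to U$ is
continuous, there is $r>0$ such that
\begin{equation}\label{eq:r}
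\|\psi-\varphi\|_\X\le r
\quad\Longrightarrow\quad
\psi\in O\ \text{ and }\ \|h+B(\varphi)-B(\psi)\|_U\le m .
\end{equation}
Subtracting $F(\varphi)=Lh$ from \eqref{eq:F} gives
\begin{equation*}
Y\coloneqq X^\eps-\varphi=\eps W_A-Lv,
\qquad\text{where } v\coloneqq h+B(\varphi)-B(X^\eps).
\end{equation*}
Define the stopping time and the progressively measurable process
\begin{equation*}
\tau\coloneqq T\wedge\inf\{t:\|Y_t\|_V\ge r\},
\qquad u\coloneqq\mathbf 1_{[0,\tau]}\,v .
\end{equation*}
As $Y$ is continuous and $Y_0=0$, the path
$\psi_t\coloneqq\varphi_t+Y_{t\wedge\tau}$ is within distance $r$ of $\varphi$.
It agrees with $X^\eps$ on $[0,\tau]$, so $\|u\|_U\le m$ by \eqref{eq:r}.

Apply Theorem~\ref{thm:girs} to $u/\eps$, and let $\tilde W_A$ be the stochastic
convolution of the resulting process $\tilde W$. Then
$\eps\tilde W_A=\eps W_A-Lu$. Since $Lu=Lv$ on $[0,\tau]$,
\begin{equation*}
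Y=\eps\tilde W_A\quad\text{on }[0,\tau].
\end{equation*}
On the event $\{\eps\|\tilde W_A\|_\X<r\}$ we thus have $\|Y_\tau\|_V<r$, which
forces $\tau=T$ and hence $X^\eps\in O$. The law of $\tilde W_A$ under
$\tilde\PP$ is a probability on $\X$ that does not depend on $\eps$. Therefore
$\tilde\PP(X^\eps\in O)\ge3/4$ for all small $\eps$.

Under $\tilde\PP$, the variable
$M\coloneqq\int_0^T\langle u_t,d\tilde W_t\rangle$ has second moment at most
$m^2$, so $\tilde\PP(M\le2m)\ge3/4$ by Chebyshev's inequality. For small $\eps$
it follows that
\begin{equation*}
\PP(X^\eps\in O)
=\tilde\EE\Big[\mathbf 1_{\{X^\eps\in O\}}
\exp\Big(-\frac M\eps-\frac{\|u\|_U^2}{2\eps^2}\Big)\Big]
\ge\frac12\exp\Big(-\frac{2m}\eps-\frac{m^2}{2\eps^2}\Big).
\end{equation*}
Hence $\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in O)\ge-m^2/2$. Let
$m\downarrow\|h\|_U$, and then take the supremum over $\varphi$.
\end{proof}

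\begin{proof}[Proof that $S_B$ is an action functional]
By Proposition~\ref{prop:SB}, $\{S_B\le s\}=F^{-1}(\{S\le s\})$. The set
$\{S\le s\}$ is compact by Proposition~\ref{prop:WA}, so its preimage is compact
by Lemma~\ref{lem:proper}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $K\subseteq\X$ be closed. Then $F(K)$ is closed by Lemma~\ref{lem:proper},
and by \eqref{eq:F}, $X^\eps\in K$ implies $\eps W_A\in F(K)$.
Propositions~\ref{prop:WA} and~\ref{prop:SB} give
\begin{align*}
\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in K)
&\le\limsup_{\eps\to0}\eps^2\log\PP\big(\eps W_A\in F(K)\big)\\
&\le-\inf_{F(K)}S=-\inf_KS_B .
\end{align*}
This completes the proof of Theorem~\ref{thm:LDP}.
\end{proof}

\section{Applications}\label{sec:applications}

The following examples are taken from \cite[Section 6]{Pa}. Both involve
unbounded drifts, and Theorem~\ref{thm:LDP} covers them on every finite time
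interval.

\subsection{Degenerate operator \texorpdfstring{$A$}{A}}
Suppose only that $A-\omega\,\mathrm{Id}$ satisfies (H) for some
$\omega\in\mathbb R$. Replacing $(A,B)$ by
$(A-\omega\,\mathrm{Id},B+\omega\,\mathrm{Id})$ changes neither \eqref{eq:SDE}
nor \eqref{eq:action}. So Theorem~\ref{thm:LDP} holds with
$D((\omega\,\mathrm{Id}-A)^\alpha)$ in place of $D((-A)^\alpha)$.

\subsection{Nonlinear fractional diffusion equation}
Let $\sigma>1/2$, and let $g:\mathbb R\to\mathbb R$ be continuous with at most
linear growth, for instance $g(u)=|u|^\gamma$ with $\gamma\in(0,1)$. On the
one-dimensional torus $\mathbb T$ consider
\begin{equation*}
\partial_tu+(-\Delta)^\sigma u=g(u)+\eps\,\xi,
\end{equation*}
where $\xi$ is space-time white noise. Take $H=L^2(\mathbb T)$,
$A=-(-\Delta)^\sigma-\mathrm{Id}$ and $B(u)=u+g\circ u$. Then $B$ is continuous
with at most linear growth, (H) holds for $0<\delta<1-\frac1{2\sigma}$, and
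$D((-A)^\alpha)=H^{2\sigma\alpha}(\mathbb T)$. Hence, for $0\le s<\sigma-\frac12$,
any initial datum in $H^s(\mathbb T)$ and any $T<\infty$, the laws of the
solutions satisfy an LDP on $C([0,T],H^s(\mathbb T))$ with rate $\eps^2$. The
action functional equals
\begin{equation*}
\frac12\int_0^T\!\!\int_{\mathbb T}
\big|\partial_tu+(-\Delta)^\sigma u-g(u)\big|^2\,dx\,dt
\end{equation*}
on $\D$, and $+\infty$ elsewhere.

\end{document}
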